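\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathrm H}
\newcommand{\calA}{\mathcal A}
\newcommand{\calO}{\mathcal O}
\newcommand{\calR}{\mathcal R}
\newcommand{\calU}{\mathcal U}
\newcommand{\calX}{\mathcal X}
\newcommand{\Xbar}{\overline X}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dv}{div}

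\begin{document}

\title[Obstructions of unbounded order]{Brauer--Manin obstructions of unbounded order on surfaces of fixed degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d=8$ or $d\geq10$. For every $n>1$ prime to $2d$, we construct a smooth surface of degree $d$ in $\PP^3$ over a number field whose geometric Picard rank is one and whose Brauer group modulo constants is cyclic of order $n$. This group obstructs the Hasse principle, and none of its proper subgroups does. Hence no finite set of primes accounts for the Brauer--Manin obstruction on surfaces of degree $d$. The Brauer classes are obtained by deforming a doubled Kummer quartic.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a nice variety over a number field $L$, where nice means smooth, projective and geometrically integral. Each $\calA\in\Br(X)$ defines a map on adelic points,
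$$\ev_\calA\colon X(\A_L)\longrightarrow\Q/\Z,\qquad (P_w)\longmapsto\sum_w\inv_w\calA(P_w).$$
For $B\subseteq\Br(X)$, let $X(\A_L)^B$ be the common zero set of the maps $\ev_\calA$ with $\calA\in B$. Manin \cite{Man} observed that it contains $X(L)$. We say that $B$ obstructs the Hasse principle if $X(\A_L)^B$ is empty and $X(\A_L)$ is not. The map $\ev_\calA$ depends only on $\calA$ modulo the image $\Br_0(X)$ of $\Br(L)$.

One would like to know from the geometry of $X$ which part of $\Br(X)$ has to be computed. Creutz and Viray \cite{CV} asked whether the $d$-primary part is enough when $X$ has degree $d$ in projective space. We consider the following weaker form of their question.

\begin{question}\label{q}
Given a bounded family of geometrically simply connected nice varieties, is there an integer $N\geq1$ such that
$$X(\A_L)^{\Br(X)[N^\infty]}\neq\emptyset\implies X(\A_L)^{\Br(X)}\neq\emptyset$$
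for every member $X$ over every number field $L$?
\end{question}

\begin{example}
For del Pezzo surfaces the order of $\Br(X)/\Br_0(X)$ is bounded, so the answer is positive. For Kummer varieties this group acquires elements of every order as $L$ grows. Nevertheless one can take $N=2$, by \cite{SZ} and \cite[Theorem A.1]{CV}.
\end{example}

The degree is not always a valid choice of $N$. Creutz and Viray gave a bielliptic counterexample, and the case of curves is studied in \cite{CVV}. On K3 surfaces of degree $2$, obstructions of order $3$ were found by Corn and Nakahara \cite{CN} and by Berg and V\'arilly-Alvarado \cite{BV}. There are also varieties on which the obstruction requires an arbitrarily large subgroup \cite{BPP,LL}, but those constructions use more complicated varieties as the subgroup grows. These results leave Question \ref{q} open. We show that its answer is negative, already for surfaces of degree $8$ in $\PP^3$.

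\subsection{Main results}
For a smooth complex surface $X\subset\PP^3$, let $h$ be the hyperplane class and let $\Lambda=h^\perp\subset\HH^2(X,\Z)$. A \emph{root} is a vector $\delta\in\Lambda$ with $\delta^2=-2$, and its reflection is $s_\delta(x)=x+(x\cdot\delta)\delta$. Sums of subsets of $\Q/\Z$ are taken elementwise.

Our first theorem finds a closed fiber in a family of surfaces on which both the Brauer group and its evaluation are known exactly.

\begin{thm}\label{spec}
Let $U$ be a smooth affine geometrically integral curve over a totally imaginary number field $k\subset\C$. Let $c_0,\dots,c_s\in U(k)$ be distinct, with complement $U^\circ$. Let $\calX\subset\PP^3\times U$ be a flat family of surfaces of degree $d\geq4$, smooth over $U^\circ$. Let $a\in\HH^2(\calX,\mu_n)$, with image $\calA\in\Br(\calX)$. Assume the following.
\begin{enumerate}
\item[(M)] The monodromy group of the family over $U^\circ(\C)$ contains $s_\delta$ for every root $\delta$ with $a\cdot\delta=0$.
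\item[(S)] There is an integral model $\calU$ of $U$ such that, for almost all places $v$ and all finite extensions $K/k_v$, one has $\calX_x(K)\neq\emptyset$ whenever $x\in\calU(\calO_K)\cap U^\circ(K)$.
\item[(E)] For each finite place $v$ and each $j$ there are an open set $\Omega_{v,j}\subset U^\circ(k_v)$ with $c_j$ in its closure and a nonempty set $E_{v,j}\subset\Q/\Z$ such that
$$\inv_v\calA(\calX_x(k_v))=E_{v,j}\quad\text{for all }x\in\Omega_{v,j}.$$
Almost all $E_{v,j}$ equal $\{0\}$, and $\sum_vE_{v,0}=\{0\}$.
\end{enumerate}
Then there is a closed point $b\in U^\circ$ whose fiber $X$ over $L=k(b)$ has the following properties: $\Pic(\Xbar)=\Z h$, the group $\Br(X)/\Br_0(X)$ is generated by $\calA$, and
$$\ev_\calA(X(\A_L))=\sum_{j=1}^s\sum_vE_{v,j}.$$
\end{thm}

We apply this to families whose special fibers contain a Kummer quartic with multiplicity two.

\begin{thm}\label{main}
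Let $d=8$ or $d\geq10$, and let $n>1$ be prime to $2d$. Let $E_1,\dots,E_s$ be subsets of $\frac1n\Z/\Z$, each with one or two elements. There exist a number field $L$, a smooth surface $X\subset\PP^3_L$ of degree $d$ and a class $\calA\in\Br(X)[n]$ such that
\begin{enumerate}
\item $\Pic(\Xbar)=\Z h$;
\item $\Br(X)/\Br_0(X)$ is cyclic of order $n$, generated by $\calA$;
\item $\ev_\calA(X(\A_L))=E_1+\dots+E_s$.
\end{enumerate}
One can require $L$ to contain a given number field, and $X$ to lie in a given nonempty Zariski open subset of the space of surfaces of degree $d$ over $\overline\Q$.
\end{thm}

The approximation argument in Theorem \ref{spec} adapts that of Moret-Bailly \cite{MB}. We keep track of how many conjugates of $b$ fall in each open set, since this determines the sum of the local invariants. The control of the Picard rank follows Serre \cite[\S10.6]{Se1} and Terasoma \cite{Ter}. The idea of producing an obstruction by confining local points to prescribed regions of another variety appears, for example, in \cite{Poo}.

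\subsection{Applications}
A suitable choice of the sets $E_j$ makes the whole Brauer group necessary.

\begin{cor}\label{whole}
Let $d=8$ or $d\geq10$, and let $n>1$ be prime to $2d$. There is a smooth surface $X\subset\PP^3$ of degree $d$ and geometric Picard rank one over a number field, with $\Br(X)/\Br_0(X)\simeq\Z/n\Z$, such that a subgroup of $\Br(X)$ obstructs the Hasse principle if and only if it maps onto $\Br(X)/\Br_0(X)$.
\end{cor}

\begin{cor}\label{neg}
Let $d=8$ or $d\geq10$, and let $N\geq1$. There is a smooth surface $X\subset\PP^3$ of degree $d$ over a number field $L$ with
$$X(\A_L)^{\Br(X)[N^\infty]}=X(\A_L)\neq\emptyset\qquad\text{and}\qquad X(\A_L)^{\Br(X)}=\emptyset.$$
Such surfaces are Zariski dense among all surfaces of degree $d$.
\end{cor}

\begin{rmk}
The field $L$ depends on $n$, and we prove nothing over a fixed number field. We also do not settle Question \ref{q} for surfaces of degree $4$, $5$, $6$, $7$ or $9$. Our degeneration needs a doubled quartic and allows no component of multiplicity one.
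\end{rmk}

\section{Proof of Theorem \ref{spec}}

We start with a lemma on the lattice $\Lambda$ of a surface of degree $d\geq4$.

\begin{lem}\label{lattice}
Let $\lambda\in\Hom(\Lambda,\Q/\Z)$, and let $W$ be the group generated by the reflections in the roots of $\ker\lambda$.
\begin{enumerate}
\item $\Hom(\Lambda,\Q/\Z)^W=\Z\lambda$.
\item Some element of $W$ does not have $1$ as an eigenvalue.
\item No nonzero negative definite sublattice of $\Lambda$ is stable under $W$.
\end{enumerate}
\end{lem}

\begin{proof}
The lattice $\Lambda$ is even, of rank at least $21$, and its discriminant group is cyclic. Both entries of its signature are at least $2$. Since $\Lambda/\ker\lambda$ is finite cyclic, the discriminant group of $\ker\lambda$ has at most three generators. By \cite[Corollary 1.13.5]{Nik}, an indefinite even lattice splits off a hyperbolic plane if its rank exceeds the number of generators of its discriminant group by at least $3$. Applying this twice, we can write
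$$\ker\lambda=(\Z e\oplus\Z f)\perp M,\qquad e^2=f^2=0,\quad e\cdot f=1,$$
where $M$ contains a hyperbolic plane. For $m\in M$, the vector
$$\delta_m=m+e-(m^2/2+1)f$$
is a root with $\delta_m\cdot f=1$. We have $\delta_m+\delta_{m'}-\delta_{m+m'}-\delta_0=(m\cdot m')f$, so the $\delta_m$ generate $\ker\lambda$.

A homomorphism fixed by $W$ kills $s_{\delta_m}(f)-f=\delta_m$ for all $m$, and is therefore a multiple of $\lambda$. Conversely, $W$ fixes $\lambda$. This proves (1).

For (2), choose a basis $\epsilon_1,\dots,\epsilon_\rho$ of $\Lambda_\Q$ among the $\delta_m$. If $x$ is fixed by $s_{\epsilon_1}\cdots s_{\epsilon_\rho}$, then $(x\cdot\epsilon_1)\epsilon_1$ lies in the span of $\epsilon_2,\dots,\epsilon_\rho$, so $x\cdot\epsilon_1=0$. By induction $x$ is orthogonal to every $\epsilon_i$, and $x=0$.

For (3), let $x\neq0$ belong to a stable sublattice $\Lambda'$. The polynomial function $m\mapsto x\cdot\delta_m$ is not identically zero, so it is nonzero for infinitely many $m$. For those $m$ we have $\delta_m\in\Lambda'_\Q\cap\Lambda$. A definite lattice has only finitely many roots.
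\end{proof}

Let $C$ be the smooth compactification of $U$, and let $D=C\setminus U$ with its reduced structure. Shrinking the sets $\Omega_{v,j}$, we may assume that they are disjoint for each fixed $v$.

\begin{lem}\label{local}
Fix a finite place $v$. For every sufficiently large $N$, there are distinct points $y_1,\dots,y_N\in\Omega_{v,0}$, points $x_j\in\Omega_{v,j}$ for $1\leq j\leq s$, and a function $f_v\in k_v(C)$ equal to $1$ on $D$, such that
$$\dv f_v=\sum_{i=1}^N(y_i-c_0)+\sum_{j=1}^s(x_j-c_j).$$
\end{lem}

\begin{proof}
Let $J$ be the generalized Jacobian of $(C,D)$, and let $g=\dim J$. We must make the right side trivial in the $p$-adic Lie group $J(k_v)$. We may assume that the classes $y-c_0$, for $y\in\Omega_{v,0}$, lie in a compact open subgroup $J_0$.

The sum map $U^g\to J$, $(y_i)\mapsto\sum(y_i-c_0)$, is generically \'etale. Call a $g$-tuple of distinct points of $\Omega_{v,0}$ good if the map is \'etale there. Choose a good tuple, with image $u$. There is an open subgroup $J_1\subset J_0$ such that every element of $u+J_1$ is the image of a good tuple. Put $q=[J_0:J_1]$ and let $N\geq qg$.

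Take for $y_{g+1},\dots,y_{qg}$ the chosen tuple repeated $q-1$ times. Take the $y_i$ with $i>qg$ and the $x_j$ so close to $c_0$ and $c_j$ that $y_i-c_0$ and $x_j-c_j$ lie in $J_1$. The sum of all these classes lies in $-u+J_1$. Hence a good tuple $(y_1,\dots,y_g)$ makes the total zero.

It remains to separate the $y_i$. Near this solution, $y_1,\dots,y_g$ are analytic functions of the free variables $y_{g+1},\dots,y_N$. If $y_i=y_{i'}$ with $i\leq g<i'$, then $\partial y_i/\partial y_{i'}=-1$ in a common local parameter. So no two of the $y_i$ agree identically, and a general nearby solution has distinct entries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}]
Choose a finite set $S$ of finite places, containing those dividing $n$, with the following properties. The curve $C$ has a smooth projective model over $\calO_{k,S}$, on which $D$ and the $c_j$ extend to disjoint finite \'etale divisors, and $\calU$ is the complement of the closure of $D$. The family $\calX$ and the class $a$ extend over $\calU$. The family is smooth over the complement $\calU^\circ$ of the sections $c_j$. For $v\notin S$, condition (S) holds and all $E_{v,j}$ equal $\{0\}$.

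\emph{Step 1. Auxiliary places.}
The group $\Pi=\pi_1^{\text{\'et}}(U^\circ)$ acts on the primitive part of $\HH^2(-,\widehat\Z(1))$ of a geometric fiber, which we identify with $\Lambda\otimes\widehat\Z$. Let $\lambda\colon\Lambda\to\frac1n\Z/\Z$ be the cup product with $a$. By (M), the image of $\Pi$ contains the group $W$ of Lemma \ref{lattice}.

We use the Chebotarev theorem for $\calU^\circ$ \cite[Chapter 9]{Se2}. It shows that every conjugacy class in a finite quotient of $\Pi$ is the Frobenius class of a point of $\calU^\circ(\F_v)$, for infinitely many $v$.

Fix a prime $\ell_0$. Having no eigenvalue $1$ on $\Lambda\otimes\Z_{\ell_0}$ is an open condition on $\Pi$, and it is nonempty by Lemma \ref{lattice}(2). So we can choose two such points, of distinct residue characteristics other than $\ell_0$, at which $\det(1-\mathrm{Frob})\neq0$. These determinants are rational numbers, and they are the same on $\Lambda\otimes\Z_\ell$ for every $\ell$ different from the residue characteristic. Let $m$ be a positive common multiple of their numerators.

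The image of $\Pi$ in $\GL(\Lambda\otimes\Z_{\ell_0})$ has open Frattini subgroup \cite[\S10.6]{Se1}. After multiplying $m$ by a power of $\ell_0$, any closed subgroup with the same image as $\Pi$ in $\GL(\Lambda/m)$ also has the same image in $\GL(\Lambda\otimes\Z_{\ell_0})$. Choose further points, over new places prime to $m$, whose Frobenius classes exhaust the image of $\Pi$ in $\GL(\Lambda/m)$. Altogether we have a finite set $T$ of places outside $S$, and a point $z_v\in\calU^\circ(\F_v)$ for each $v\in T$. Fix one more finite place $v_0\notin S\cup T$.

\emph{Step 2. The closed point.}
Take $N$ large and set $\Delta=Nc_0+c_1+\dots+c_s$. The functions $f\in\HH^0(C,\calO(\Delta))$ with $f|_D=1$ form an affine space over $k$. At $v\notin S$ the model gives this space an integral structure containing $f=1$. Every function of the same kind on the special fiber lifts to it, because $\deg(\Delta-D)$ is large. We impose the following nonempty open conditions on $f$.
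\begin{itemize}
\item For $v\in S$, the divisor $\dv f+\Delta$ consists of $N$ distinct points of $\Omega_{v,0}$ and one point of each $\Omega_{v,j}$ with $j\geq1$. This is possible by Lemma \ref{local}.
\item For $v\notin S$, the function $f$ is integral.
\item For $v\in T$, its reduction has a simple zero at $z_v$. This is possible by Riemann--Roch.
\item At $v_0$, the reduction of $\dv f+\Delta$ is a prime divisor. This is possible because, over a finite field, every ray class modulo $D$ of large degree contains a prime divisor; see \cite[Chapter 9]{Ros}.
\end{itemize}
Strong approximation away from the archimedean places gives an $f$ over $k$ satisfying all of them. By the last condition, $\dv f+\Delta$ is a single closed point $b$. By the first, $b\in U^\circ$. Since $f$ is integral outside $S$ and equals $1$ on $D$, the point $b$ extends to an element of $\calU(\calO_{L,S})$, where $L=k(b)$. Let $X=\calX_b$.

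\emph{Step 3. Adelic points.}
The archimedean places of $L$ are complex. At a finite place $w$ not above $S$, the set $X(L_w)$ is nonempty by (S). Each of its points extends to the proper model, so $\calA$ takes values in $\Br(\calO_w)=0$ there. Each $v\in S$ splits completely in $L$. The set of local invariants is $E_{v,0}$ at $N$ of the places above $v$, and is $E_{v,1},\dots,E_{v,s}$ at the others. As $\sum_vE_{v,0}=\{0\}$, we obtain the stated formula for $\ev_\calA(X(\A_L))$.

\emph{Step 4. The Picard and Brauer groups.}
For each $v\in T$, Hensel's lemma gives a place of $L$ with completion $k_v$ at which $b$ reduces to $z_v$. So the image of the absolute Galois group $G_L$ meets every conjugacy class in the image of $\Pi$ in $\GL(\Lambda/m)$. By Jordan's lemma the two images are equal. Consequently the images of $G_L$ in $\GL(\Lambda/m)$ and in $\GL(\Lambda\otimes\Z_{\ell_0})$ contain those of $W$.

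The lattice $\Pic(\Xbar)\cap\Lambda$ is negative definite by the Hodge index theorem, and it is now stable under $W$. It is zero by Lemma \ref{lattice}(3). Since $h$ is indivisible, $\Pic(\Xbar)=\Z h$. Hence $\Br(\Xbar)=\Hom(\Lambda,\Q/\Z)$. Moreover $\HH^1(L,\Pic\Xbar)=0$, so
$$\Br(X)/\Br_0(X)\hookrightarrow\Hom(\Lambda,\Q/\Z)^{G_L}.$$
For each prime $\ell$, one of the first two points of Step 1 has residue characteristic different from $\ell$. Its Frobenius shows that the $\ell$-primary part of the right side is killed by $m$. Thus the right side lies in $\Hom(\Lambda/m,\Q/\Z)^W\subseteq\Z\lambda$, by Lemma \ref{lattice}(1). The class $\calA$ maps to $\lambda$, so it generates $\Br(X)/\Br_0(X)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Throughout this section $n$ is prime to $2d$. Put $r=d-8$, so that $r=0$ or $r\geq2$. We evaluate classes in $\HH^2(-,\mu_n)$ through their images in the Brauer group.

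\begin{lem}\label{kummer}
Every number field is contained in a totally imaginary number field $k$ over which there exist
\begin{itemize}
\item a nodal quartic $Y=\{F=0\}$ and a plane $\{H=0\}$ in $\PP^3$,
\item a class $a_0\in\HH^2(X_0,\mu_n)$, where $X_0=\{F^2H^r=0\}$,
\item a finite place $v_1$,
\end{itemize}
such that $Y^\circ=Y_{\mathrm{sm}}\setminus\{H=0\}$ has a $k$-point and $\inv_{v_1}a_0$ maps $Y^\circ(k_{v_1})$ onto $\frac1n\Z/\Z$.
\end{lem}

\begin{proof}
Let $A$ be the Jacobian of
$$y^2=(x^2-5)\big((x-1)^2-5\big)\big((x+1)^2-5\big).$$
Modulo $5$ this curve consists of two rational curves meeting in three points, so $A$ has split toric reduction. Take $k$ totally imaginary, containing the given field, with $A[n]\subset A(k)$, and let $v_1\mid5$. There is a uniformization $A(k_{v_1})=(k_{v_1}^\times)^2/\text{lattice}$ \cite[Chapter 6]{FvdP}. It exhibits $\mu_n^2$ as a direct summand of the constant group $A[n]$.

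Push the $A[n]$-torsor $[n]\colon A\to A$ forward along a retraction $A[n]\to\mu_n^2$. This gives $\tau_1,\tau_2\in\HH^1(A,\mu_n)$, and the value of $\tau_i$ at the image of $(u_1,u_2)$ is the Kummer class of $u_i$. After choosing a primitive $n$-th root of unity, we regard $\beta=\tau_1\cup\tau_2$ as an element of $\HH^2(A,\mu_n)$. Its value at that point is the Hilbert symbol $(u_1,u_2)_n$. So $\beta$ takes each value in $\frac1n\Z/\Z$ on a nonempty open subset of $A(k_{v_1})$. The same holds over every finite extension, so we are free to enlarge $k$.

Let $Y=A/\{\pm1\}\subset\PP^3$ be the Kummer quartic. The class $\beta$ is invariant under $-1$ and $n$ is odd, so $\beta$ descends to $\HH^2(Y,\mu_n)$. Choose $H$ so that $Y\cap\{H=0\}$ is a smooth curve. Over $\overline k$, restriction on $\HH^2(-,\mu_n)$ from the plane to this curve is multiplication by $4$ on $\Z/n\Z$, which is surjective. By Mayer--Vietoris, our class extends to $Y\cup\{H=0\}$ over $\overline k$, hence over a finite extension of $k$. \'Etale cohomology ignores nilpotents, so this gives $a_0$. A last extension ensures that $Y^\circ(k)\neq\emptyset$.
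\end{proof}

Let $\mathbf S$ be the affine space of forms of degree $d$. Fix a line not contained in $X_0$, and let $B\subset\mathbf S$ be the open set of forms that do not vanish identically on it. Let $\pi\colon\calX\to B$ be the universal surface, and put $\calR=R^2\pi_*\mu_n$.

The intersection of $\calX$ with the line is finite and flat of degree $d$ over $B$. For a $B$-scheme $T$, restriction to it followed by the norm gives maps
$$\nu\colon\HH^i(\calX_T,\mu_n)\to\HH^i(T,\mu_n),\qquad\nu\circ\pi^*=d,$$
compatible with base change. Call a class \emph{normalized} if $\nu$ kills it.

\begin{lem}\label{norm}
The normalized classes in $\HH^2(\calX_T,\mu_n)$ map bijectively to the sections of $\calR$ over $T$.
\end{lem}

\begin{proof}
The complement of any surface in $\PP^3$ is smooth and affine, so the weak Lefschetz theorem applies to every fiber. Thus $\pi_*\mu_n=\mu_n$ and $R^1\pi_*\mu_n=0$, also after base change. Since $d$ is invertible modulo $n$, the map $\nu$ splits $\pi^*$ in degrees $2$ and $3$. The claim follows from the Leray spectral sequence.
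\end{proof}

Subtracting a constant class, we may assume that $a_0$ is normalized. This does not affect Lemma \ref{kummer}.

The next lemma will be used to remove local points near a multiple component. Let $K$ be a $p$-adic field, and let $\mathbb S\subset K^4$ be the set of vectors of sup norm $1$. We count $0$ as a power.

\begin{lem}\label{bound}
Let $q\geq2$, let $P$ and $Q$ be polynomials on $K^4$, and let $Z\subseteq\mathbb S$ be compact. Suppose that $-Q(x)$ is not a $q$-th power for any $x\in Z$ with $P(x)=0$. Then there is $c>0$ such that $|P^q+tQ|\geq c|t|$ on $Z$ for all sufficiently small $t\in K^{\times q}$.
\end{lem}

\begin{proof}
The set of $q$-th powers is closed. So the distance from $-Q(x)$ to it is bounded below on a neighborhood of $Z\cap\{P=0\}$. Since $P(x)^q/t$ is a $q$-th power, the inequality holds there. On the rest of $Z$, the function $|P|$ is bounded below.
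\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that the given open set of surfaces is defined over $k$. Put $E_0=\{0\}$. Let $S_0$ be a finite set of finite places, containing $v_1$, such that $a_0$ vanishes on $X_0(k_v)$ for $v\notin S_0$.

\emph{Step 1. Local data.}
Fix $P\in Y^\circ(k)$, and let $0\leq j\leq s$. For $v\in S_0\setminus\{v_1\}$, set $\Sigma_{v,j}=\{P\}$. By Lemma \ref{kummer}, we can choose a set $\Sigma_{v_1,j}\subset Y^\circ(k_{v_1})$ of one or two points on which $\inv_{v_1}a_0$ has image $E_j+\inv_{v_1}a_0(P)$. Put $E_{v,j}=\inv_va_0(\Sigma_{v,j})$ for $v\in S_0$, and $E_{v,j}=\{0\}$ otherwise. Reciprocity for $a_0(P)$ gives
\begin{equation}\label{sum}
\sum_vE_{v,j}=E_j.
\end{equation}
Each $y\in\Sigma_{v,j}$ has a compact open neighborhood $N_y\subset\PP^3(k_v)$, disjoint from $\{H=0\}$, such that $a_0$ is constant on $N_y\cap X_0(k_v)$. Let $N_{v,j}$ be the union of these neighborhoods.

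We claim that there is an octic form $G_j$ over $k$ such that the curve $\Gamma_j=\{F=G_j=0\}$ is smooth and, for all $v\in S_0$,
\begin{enumerate}
\item[(i)] $-G_j$ takes no square value on $Y(k_v)\setminus N_{v,j}$;
\item[(ii)] $\Gamma_j$ has a smooth $k_v$-point in $N_y$ for each $y\in\Sigma_{v,j}$.
\end{enumerate}
Both conditions are open. By Bertini and weak approximation, it suffices to satisfy them over each $k_v$. Let $x_0^2+q(x_1,x_2,x_3)$ be the anisotropic quaternion norm form over $k_v$. Choose quartics $Q_1,Q_2,Q_3$ whose common zero set is $\Sigma_{v,j}$; products of linear forms suffice. Then $-q(Q_1,Q_2,Q_3)$ is a nonsquare away from $\Sigma_{v,j}$, and it vanishes to order at least two on $\Sigma_{v,j}$. Add to $q(Q_1,Q_2,Q_3)$ a small multiple of an octic whose zero locus meets $Y$ transversally at each point of $\Sigma_{v,j}$. The result satisfies (i) and (ii).

If $r=0$, put $G'=0$. If $r\geq2$, choose a form $G'$ of degree $r$ over $k$ such that, for all $v\in S_0$,
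\begin{enumerate}
\item[(iii)] $-G'$ takes no $r$-th power value at the $k_v$-points of $\{H=0\}$.
\end{enumerate}
This condition is again open, and it can be met over $k_v$. For $r=2$, use the form $q$ in coordinates on the plane. For $r\geq3$, use a uniformizer times the norm form of the unramified extension of degree $r$, restricted to a three-dimensional subspace.

\emph{Step 2. The family.}
The class $a_0$ defines a section of $\calR$ at the point $b_0=F^2H^r$ of $B$. It extends to a section over a connected \'etale neighborhood $(B',b')$ of $b_0$ with $b'\in B'(k)$. Note that $B'$ is geometrically integral.

Let $V\subset\mathbf S$ be the complement of a hypersurface, chosen inside $B$, inside the locus of smooth surfaces, and inside the given open set. Over $V$ the sheaf $\calR$ is a finite \'etale scheme. Our section maps $B'\times_BV$ to one component $V'$ of this scheme, and $V'$ is geometrically connected. It carries a tautological section $a$ of $\calR$. The topological fundamental group of $V'(\C)$ is the stabilizer of $a$ in that of $V(\C)$.

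By Zariski's theorem, there are a line $\gamma_0\colon\C\to\mathbf S(\C)$ and finitely many based loops in a closed disc in $\C$ whose images generate $\pi_1(V(\C))$. Choose distinct $t_0,\dots,t_s\in k$ outside the disc. There is a polynomial map $\gamma\colon\A^1_k\to\mathbf S$, arbitrarily close to $\gamma_0$ on the disc, such that for each $j$
\begin{equation}\label{jet}
\gamma(t_j+t)=(F^2+tG_j)(H^r+tG')+t^3R_j(t)
\end{equation}
with $R_j$ polynomial in $t$. Indeed, take any $\gamma_1$ with these jets. Approximate the holomorphic map $(\gamma_0-\gamma_1)/\prod(t-t_j)^3$ on the disc by a polynomial with coefficients in $k$, which is dense in $\C$. For a close enough approximation, the fundamental group of $\gamma^{-1}(V)(\C)$ maps onto $\pi_1(V(\C))$.

Put $U^\circ=\gamma^{-1}(V)\times_VV'$. This curve is geometrically connected, and its monodromy group is the stabilizer of $a$ in the monodromy group of all smooth surfaces of degree $d$. By the theorem of Beauville and Ebeling \cite[Th\'eor\`eme 2]{Bea}, the latter group consists of the isometries of $\HH^2(-,\Z)$ that fix $h$ and have trivial real spinor norm. In particular it contains the reflection in every root. Since $s_\delta$ fixes $a$ when $a\cdot\delta=0$, condition (M) holds.

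Let $C$ be the smooth compactification of $U^\circ$. A neighborhood of $(t_j,b')$ in $\A^1\times_{\mathbf S}B'$ maps to $C$ over $\A^1$. The image of $(t_j,b')$ is a $k$-point $c_j$ at which $C$ is \'etale over $\A^1$, and the two pointed curves have the same henselization. Put $U=U^\circ\cup\{c_0,\dots,c_s\}$. The tautological section over $U^\circ$ glues with the sections pulled back from $B'$ to give a section of $\calR$ over $U$. By Lemma \ref{norm}, we obtain a class $a\in\HH^2(\calX_U,\mu_n)$ whose restriction to each fiber $\calX_{c_j}=X_0$ is $a_0$.

\emph{Step 3. Condition \emph{(S)}.}
By \eqref{jet}, the fiber at $t_j+t$ contains the scheme
\begin{equation}\label{curve}
F=0,\qquad G_j(H^r+tG')+t^2R_j(t)=0.
\end{equation}
At $t=0$ and away from $\{H=0\}$, this is the smooth geometrically integral curve $\Gamma_j$.

Let $v$ be large, let $K/k_v$ be finite, and let $x\in\calU(\calO_K)$. If $x$ does not reduce to any $c_j$, then $\calX_x$ has smooth reduction. It has a $K$-point by the Weil bounds and Hensel's lemma. If $x$ reduces to $c_j$, the same argument applies to \eqref{curve}.

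\emph{Step 4. Condition \emph{(E)}.}
We use $t$ as a local parameter at $c_j$, as in \eqref{jet}. Recall that $\calX_U$ is proper over $U$ and that evaluation of $a$ is locally constant on $\calX_U(k_v)$.

Suppose first that $v\notin S_0$. Then $a$ vanishes on the $k_v$-points of all fibers close to $c_j$. Choose $y\in Y^\circ(k_v)$ with $G_j(y)\neq0$. The derivative of \eqref{jet} with respect to $t$ at $(y,0)$ is $G_j(y)H(y)^r\neq0$. So each point of $\PP^3(k_v)\setminus Y$ near $y$ lies on a fiber with $t\neq0$, and $t$ tends to $0$ as the point tends to $y$. Having a $k_v$-point is an open condition on smooth fibers. We take for $\Omega_{v,j}$ the set of points of $U^\circ(k_v)$ near $c_j$ whose fiber has a $k_v$-point.

Now suppose that $v\in S_0$, and let $t\neq0$ be a small $2\max(r,1)$-th power in $k_v$. By (i), (iii) and Lemma \ref{bound}, there is a constant $c>0$ such that
$$|(F^2+tG_j)(H^r+tG')|\geq c|t|^2$$
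at all vectors of $\mathbb S$ not lying over $N_{v,j}$. This dominates the last term of \eqref{jet}. Hence every $k_v$-point of the fiber lies in $N_{v,j}$. By (ii) and the implicit function theorem applied to \eqref{curve}, the fiber has a $k_v$-point in each $N_y$. For small $t$, compactness shows that $a$ takes the value $a_0(y)$ at all of its $k_v$-points in $N_y$. So the set of local invariants of the fiber is exactly $E_{v,j}$. These values of $t$ form the required set $\Omega_{v,j}$.

\emph{Step 5. Conclusion.}
Theorem \ref{spec} and \eqref{sum} give a surface $X$ in $V$ satisfying (1) and (3), with $\Br(X)/\Br_0(X)$ generated by $\calA$. As $\Pic(\Xbar)=\Z h$, the order $n'$ of this group is the order of $a$ in $\HH^2(\Xbar,\mu_n)/\langle h\rangle$. This order divides $n$ and is constant on $V'$. The cover $V'$ does not depend on the sets $E_j$, so neither does $n'$. Taking $s=1$ and $E_1=\{1/n\}$, we get $0=\ev_{n'\calA}=n'/n$ in $\Q/\Z$. Hence $n'=n$.
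\end{proof}

\section{Applications}

\begin{proof}[Proof of Corollary \ref{whole}]
Let $p_1,\dots,p_s$ be the primes dividing $n$. Apply Theorem \ref{main} with
$$E_1=\Big\{\frac1{p_1}\Big\},\qquad E_j=\Big\{0,\ \frac1{p_j}-\frac1{p_1}\Big\}\quad(2\leq j\leq s).$$
The values of $\ev_\calA$ are the elements
$$\frac1{p_1}+\sum_{j\in I}\Big(\frac1{p_j}-\frac1{p_1}\Big),\qquad I\subseteq\{2,\dots,s\}.$$
The empty set gives $1/p_1$, and if $j\in I$ then the $p_j$-primary component is nonzero. So $X(\A_L)$ is nonempty and $\calA$ obstructs the Hasse principle.

On the other hand, each $1/p_j$ is a value of $\ev_\calA$. An adelic point with this value is orthogonal to $p_j\calA$. Every proper subgroup of $\Br(X)/\Br_0(X)$ is contained in the subgroup generated by some $p_j\calA$, so it does not obstruct.
\end{proof}

\begin{proof}[Proof of Corollary \ref{neg}]
Choose a prime $p\nmid2dN$, and apply Theorem \ref{main} with $n=p$, $s=1$ and $E_1=\{1/p\}$. Every $N$-primary class on the resulting surface is constant, while $\ev_\calA$ equals $1/p$ on the nonempty set $X(\A_L)$. Zariski density follows from the last assertion of the theorem.
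\end{proof}

Smooth surfaces in $\PP^3$ are geometrically simply connected, so Question \ref{q} has a negative answer.

\begin{thebibliography}{FvdP}

\bibitem[Bea]{Bea} A. Beauville, \emph{Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections compl\`etes}, in Complex analysis and algebraic geometry, Lecture Notes in Math. 1194, Springer, 1986.

\bibitem[BPP]{BPP} J. Berg, C. Pagano, B. Poonen, M. Stoll, N. Triantafillou, B. Viray and I. Vogt, \emph{Brauer--Manin obstructions requiring arbitrarily many Brauer classes}, Bull. Lond. Math. Soc. 56 (2024).

\bibitem[BV]{BV} J. Berg and A. V\'arilly-Alvarado, \emph{Odd order obstructions to the Hasse principle on general K3 surfaces}, Math. Comp. 89 (2020).

\bibitem[CN]{CN} P. Corn and M. Nakahara, \emph{Brauer--Manin obstructions on degree 2 K3 surfaces}, Res. Number Theory 4 (2018).

\bibitem[CV]{CV} B. Creutz and B. Viray, \emph{Degree and the Brauer--Manin obstruction}, with an appendix by A. N. Skorobogatov, Algebra Number Theory 12 (2018).

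\bibitem[CVV]{CVV} B. Creutz, B. Viray and J. F. Voloch, \emph{The $d$-primary Brauer--Manin obstruction for curves}, Res. Number Theory 4 (2018).

\bibitem[FvdP]{FvdP} J. Fresnel and M. van der Put, \emph{Rigid analytic geometry and its applications}, Birkh\"auser, 2004.

\bibitem[LL]{LL} Y. Liang and Y. Liu, \emph{Varieties with prescribed finite unramified Brauer groups and subgroups precisely obstructing the Hasse principle}, preprint.

\bibitem[Man]{Man} Yu. I. Manin, \emph{Le groupe de Brauer--Grothendieck en g\'eom\'etrie diophantienne}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 1.

\bibitem[MB]{MB} L. Moret-Bailly, \emph{Groupes de Picard et probl\`emes de Skolem II}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989).

\bibitem[Nik]{Nik} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).

\bibitem[Poo]{Poo} B. Poonen, \emph{Insufficiency of the Brauer--Manin obstruction applied to \'etale covers}, Ann. of Math. 171 (2010).

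\bibitem[Ros]{Ros} M. Rosen, \emph{Number theory in function fields}, Springer, 2002.

\bibitem[Se1]{Se1} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, Vieweg, 1989.

\bibitem[Se2]{Se2} J.-P. Serre, \emph{Lectures on $N_X(p)$}, CRC Press, 2012.

\bibitem[SZ]{SZ} A. N. Skorobogatov and Yu. G. Zarhin, \emph{Kummer varieties and their Brauer groups}, Pure Appl. Math. Q. 13 (2017).

\bibitem[Ter]{Ter} T. Terasoma, \emph{Complete intersections with middle Picard number 1 defined over $\Q$}, Math. Z. 189 (1985).

\end{thebibliography}

\end{document}
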